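\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}

\title{All but finitely many Steiner $2$-designs\\ with block size at least four can be nested}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nesting of a $(v,k,\lambda)$-BIBD adds a point to each block so that every pair of points lies in at most $\lambda+1$ of the enlarged blocks. We prove that there is an absolute constant $v_0$ such that every $(v,k,1)$-BIBD with $4\le k<v$ and $v\ge v_0$ has a nesting. Previously this was known only with $v_0$ depending on $k$. In particular, for every sufficiently large $k$, all nontrivial $(v,k,1)$-BIBDs can be nested, including all projective and affine planes. For general $\lambda$ and $k\ge2\lambda+2$ we show that $v\ge C(\lambda)k^2$ suffices, and that the order $k^2$ is optimal when $\lambda\ge2$. Finally, for every $\lambda$ we give a negative answer to a question of Ming, Feng and Zhang on the boundary case $k=2\lambda+1$.
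\end{abstract}

\section{Introduction}

A $(v,k,\lambda)$-BIBD $(X,\B)$ consists of a set $X$ of $v$ points and a family $\B$ of $k$-subsets of $X$, called blocks, such that every pair of points lies in exactly $\lambda$ blocks. \emph{We always assume $2\le k<v$.} Repeated blocks are allowed and are regarded as different blocks. A \emph{nesting} is a map $\phi:\B\to X$ with $\phi(B)\notin B$ such that every pair of points lies in at most $\lambda+1$ of the sets $B\cup\{\phi(B)\}$. A design has a nesting if and only if its incidence graph has harmonious chromatic number $v$. Buratti, Merola, Naki\'c and Rubio-Montiel \cite{BMNR} call such designs \emph{Banff designs}, and construct families of them by difference methods.

\subsection*{Previous results}

A nesting can exist only if $k\ge2\lambda+1$, and for $k=2\lambda+1$ only if $v\equiv1\pmod{2k}$; see \cite{BKS}. Stinson \cite{St} constructed a nested $(v,3,1)$-BIBD for every $v\equiv1\pmod 6$. Buratti, Kreher and Stinson \cite{BKS} proved that a nested $(v,4,1)$-BIBD exists if and only if $v\equiv1,4\pmod{12}$ and $v\ge13$. In other words, for $k=4$ a nested $(v,k,1)$-BIBD exists whenever any $(v,k,1)$-BIBD exists. The strongest general result that we know of is the following.

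\begin{known}[Ming, Feng and Zhang {\cite[Theorem 1.1]{MFZ}}]\label{MFZ}
For all $k\ge2\lambda+2$ there is $v_0(k,\lambda)$ such that every $(v,k,\lambda)$-BIBD with $v\ge v_0(k,\lambda)$ has a nesting.
\end{known}

The proof applies a matching theorem to a hypergraph of fixed uniformity $k+1$. No bound on $v_0(k,\lambda)$ is given, and the theorem says nothing about families in which $k$ grows with $v$, such as planes and unitals.

For $k=2\lambda+1$, the same authors showed that \emph{some} $(v,k,\lambda)$-BIBD has a nesting for each large $v\equiv1\pmod{2k}$. In their concluding remarks they asked whether \emph{every} sufficiently large design with $k=2\lambda+1$ has one.

\subsection*{New results}

Our main theorem removes the dependence on $k$ when $\lambda=1$.

\begin{theorem}\label{main}
There is an absolute constant $v_0$ such that every $(v,k,1)$-BIBD with $4\le k<v$ and $v\ge v_0$ has a nesting.
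\end{theorem}

Thus, over all block sizes $k\ge4$ together, only finitely many Steiner $2$-designs have no nesting. For $k\ge v_0$ there are no exceptions at all. So the conclusion of Buratti, Kreher and Stinson holds for all but finitely many block sizes, at every order $v$, and it holds for every design of that order.

The \emph{chromatic index} $\chi'$ of a design is the least number of classes in a partition of $\B$ into classes of pairwise disjoint blocks. A design is \emph{symmetric} if it has exactly $v$ blocks. We deduce Theorem~\ref{main} from a result for arbitrary $\lambda$.

\begin{theorem}\label{general}
For every $\lambda\ge1$ and $\varepsilon>0$ there are constants $C=C(\lambda)$ and $v_1=v_1(\lambda,\varepsilon)$ such that a $(v,k,\lambda)$-BIBD with $k\ge2\lambda+2$ has a nesting in each of the following cases:
\begin{enumerate}
\item[(a)] $v\ge Ck^2$;
\item[(b)] $v\ge v_1$ and $\chi'\le(1-\varepsilon)v$;
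\item[(c)] $v\ge v_1$ and the design is symmetric.
\end{enumerate}
\end{theorem}

In a nesting, blocks with the same added point are disjoint, so $\chi'\le v$ is necessary. Part (b) is an approximate converse. For $\lambda\ge2$, taking $\lambda$ copies of each line of a projective plane gives a design with $v=k^2-k+1$ and $\chi'=\lambda v$, which has no nesting. Hence for each $\lambda\ge2$ the order $k^2$ in (a) is best possible, and the analogue of Theorem~\ref{main} is false.

Our last result answers the question of Ming, Feng and Zhang negatively for every $\lambda$, even when the necessary congruence holds.

\begin{theorem}\label{negative}
Let $\lambda\ge1$ and $k=2\lambda+1$. For infinitely many $v\equiv1\pmod{2k}$ there is a $(v,k,\lambda)$-BIBD without repeated blocks that has no nesting. For $k=3$ there is one for every $v\equiv19\pmod{24}$.
\end{theorem}

We do not compute the constants in Theorems~\ref{main} and~\ref{general}, and for bounded $k$ we rely on Theorem~\ref{MFZ}. For large $k$ we use two different arguments. When $v/k^2$ is large, we reduce the problem to a known theorem on independent transversals (Section~\ref{sparse}). When $v/k^2$ is bounded, we match classes of disjoint blocks to points by a random greedy process followed by random switchings (Section~\ref{dense}). This second argument needs no spare points, which is essential for projective planes.

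\section{Preliminaries}

Every point lies in $r=\lambda(v-1)/(k-1)$ blocks, and there are $b=vr/k$ blocks. Fisher's inequality gives $r\ge k$. Since $rk=\lambda(v-1)+r=\lambda(v-1)k/(k-1)$, we have
\begin{equation}\label{par}
k^2\le rk\le2\lambda v,\qquad r\ge\sqrt v.
\end{equation}

An \emph{option} for a block $B$ is a pair $(B,y)$ with $y\in X\setminus B$. Its \emph{star} is the set of edges $\{xy:x\in B\}$ of the complete graph on $X$, and $y$ is its \emph{centre}. As in \cite{MFZ}, a nesting is a choice of one option for each block such that the stars are pairwise edge-disjoint. The stars of $(B,y)$ and $(B',y')$ share an edge exactly when
\begin{equation}\label{conflict}
\bigl(y=y'\text{ and }B\cap B'\ne\emptyset\bigr)\quad\text{or}\quad\bigl(y\in B'\text{ and }y'\in B\bigr).
\end{equation}

A \emph{partitioned graph} is a finite graph whose vertex set is partitioned into independent sets, called parts. Its \emph{local degree} is the largest number of neighbours that a vertex has in a single part. Its \emph{codegree} is the largest number of common neighbours of two distinct vertices. An \emph{independent transversal} is an independent set with one vertex in each part.

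\begin{known}[Delcourt and Postle \cite{DP}]\label{DP}
There are $\alpha>0$ and $D_0$ such that the following holds for $D\ge D_0$. A partitioned graph with parts of size at least $2D$, maximum degree at most $\alpha D\log D$, and local degree and codegree at most $D^{3/4}$ has an independent transversal.
\end{known}

This is a special case of \cite[Theorem 1.16]{DP}, with their parameters $r=g=2$ and $\beta=1/4$. Their bipartite hypergraph is taken to be the graph joining each part to each of its members, and their configuration hypergraph is our partitioned graph.

\begin{known}[Molloy and Reed \cite{MR}]\label{MR}
There are $\zeta>0$ and $\Delta_0$ such that the following holds. If a graph has maximum degree $\Delta\ge\Delta_0$ and every neighbourhood spans at most $\frac9{10}\binom\Delta2$ edges, then its chromatic number is at most $(1-\zeta)\Delta$.
\end{known}

We also use a standard tail bound.

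\begin{lemma}\label{tail}
In a finite random process, let $\mathcal E_i$ be an event determined by the first $i$ steps, and let $p_i$ be its conditional probability given the first $i-1$ steps. Suppose that $\sum_ip_i\le\mu$ always holds, and let $t\ge\mu>0$. Then at least $t$ of the events occur with probability at most $(e\mu/t)^t$.
\end{lemma}

\begin{proof}
Put $\theta=t/\mu$, and let $Y_j$ count the events among $\mathcal E_1,\dots,\mathcal E_j$ that occur. Since $1+(\theta-1)p\le e^{(\theta-1)p}$, the sequence $\theta^{Y_j}\exp(-(\theta-1)\sum_{i\le j}p_i)$ is a supermartingale. Hence $\mathbb E\,\theta^{Y_j}\le e^{(\theta-1)\mu}\le e^t$. Apply Markov's inequality.
\end{proof}

\section{Designs with $v/k^2$ large}\label{sparse}

We first weaken the hypotheses on local degree and codegree in Theorem~\ref{DP}. We use repeated random halving, a device taken from \cite{AKS,LS}.

\begin{lemma}\label{IT}
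For every $\Gamma\ge1$ there is $\delta\in(0,1)$ such that the following holds for all real $n>0$. A partitioned graph with parts of size at least $n$, maximum degree at most $\Gamma n$, and local degree and codegree at most $\delta n$ has an independent transversal.
\end{lemma}

\begin{proof}
Let $N$ be a multiple of $4$ that is large in terms of $\Gamma$, and put $\delta=1/N$. If $n<N$, the local degree is less than $1$, so there are no edges and we are done. Assume $n\ge N$.

Call a partitioned graph \emph{$(m,a)$-bounded} if its parts have size between $(1-a)m$ and $(1+a)m$, its maximum degree is at most $(\Gamma+a)m$, and its local degree and codegree are at most $am$. After trimming each part to size $\lceil n\rceil$, our graph is $(n,1/N)$-bounded.

We claim that if $m\ge N$ and $a\le1$, then every $(2m,a)$-bounded graph has an induced subgraph that is $(m,a+m^{-1/3})$-bounded, with each part replaced by a subset of itself. Let $\mathcal W$ consist of all nonempty sets of the following kinds: a part, a neighbourhood, the intersection of a neighbourhood with a part, and the intersection of two neighbourhoods. Each $W\in\mathcal W$ has size at most $2(\Gamma+1)m$, and each vertex lies in $O_\Gamma(m^2)$ members of $\mathcal W$. So each member meets $O_\Gamma(m^3)$ others.

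Keep each vertex independently with probability $1/2$. By Hoeffding's inequality, the number kept in $W$ differs from $|W|/2$ by more than $m^{2/3}$ with probability at most $2\exp(-m^{1/3}/(\Gamma+1))$. By the Lov\'asz Local Lemma, there is an outcome in which this happens for no $W$. This proves the claim.

Apply the claim repeatedly until the graph is $(m,a)$-bounded with $N\le m<2N$. Throughout,
\[
a\le N^{-1}+\sum_{i\ge0}(2^iN)^{-1/3}\le6N^{-1/3}\le\tfrac12.
\]
The final graph has parts of size at least $N/2$, maximum degree at most $2(\Gamma+1)N$, and local degree and codegree at most $12N^{2/3}$. As $N$ is large, Theorem~\ref{DP} applies with $D=N/4$.
\end{proof}

\begin{proposition}\label{propsparse}
For every $\lambda$ there are $k_1$ and $C_1$ such that every $(v,k,\lambda)$-BIBD with $k\ge k_1$ and $v\ge C_1k^2$ has a nesting.
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma~\ref{IT} with $\Gamma=48\lambda$, and put
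\[
\eta=\frac{\delta}{96\lambda},\qquad L=\left\lceil\frac{4\lambda}{\eta^2}\right\rceil,\qquad C_1=\frac{4\lambda L}{\delta},\qquad n=\frac v{2L},\qquad s=\frac{6r}L.
\]
Let $k_1\ge2/\eta$ be large in terms of $\lambda$. By \eqref{par} and the hypothesis on $v$,
\begin{equation}\label{ks}
2ks\le48\lambda n,\qquad k+1\le\lambda k^2\le\delta n/2.
\end{equation}

\emph{Types.} Call two different blocks \emph{close} if they share more than $\eta k$ points. Close blocks share at least $\eta^2k^2/4$ pairs, while
\[
\sum_{B'\ne B}\binom{|B\cap B'|}2=(\lambda-1)\binom k2 .
\]
So each block is close to at most $2\lambda/\eta^2\le L/2$ others.

Go through the blocks in order. Give each a \emph{type} in $\{1,\dots,L\}$, chosen uniformly from the types not used on earlier blocks close to it. Any given type has conditional probability at most $2/L$. By Lemma~\ref{tail} with $\mu=2r/L$, a given point lies in more than $s$ blocks of a given type with probability at most $(e/3)^s$. Since $r\ge\sqrt v$ and $v$ is large, $vL(e/3)^s<1$. We may therefore fix the types so that close blocks have different types and every point lies in at most $s$ blocks of each type. Also give types to the points, using each type at least $\lfloor v/L\rfloor$ times.

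\emph{The graph.} Let the vertices of $H$ be the options $(B,y)$ in which $B$ and $y$ have the same type, with one part for each block. Join options for different blocks if their stars share an edge. An independent transversal of $H$ is a nesting. We check the hypotheses of Lemma~\ref{IT}, using \eqref{ks}.

Each part has size at least $v/L-1-k\ge n$. An edge $xy$ lies in the stars of at most $2s$ vertices of $H$, at most $s$ for each choice of centre. So the maximum degree is at most $2ks\le\Gamma n$. By \eqref{conflict}, a neighbour $(B',y')$ of $(B,y)$ has $y'\in B\cup\{y\}$. So the local degree is at most $k+1\le\delta n$.

Finally, take two distinct vertices of $H$. If their centres differ, their stars share at most one edge. If their centres agree, their blocks have the same type and so are not close. In both cases the stars share at most $\eta k$ edges. The star of a common neighbour contains either one of these shared edges, or two distinct edges, one from each star. Two distinct edges lie in the stars of at most $\lambda$ options, because they determine the centre and two points of the block. Hence the codegree is at most
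\[
2s\eta k+\lambda k^2\le48\lambda\eta n+\delta n/2=\delta n.\qedhere
\]
\end{proof}

\section{Designs with $v/k^2$ bounded}\label{dense}

This section is devoted to the following statement.

\begin{proposition}\label{propdense}
Fix positive integers $\lambda$ and $K$, and let $v$ be sufficiently large in terms of them. Suppose that the blocks of a $(v,k,\lambda)$-BIBD can be partitioned into at most $v$ classes, each consisting of at most $K$ pairwise disjoint blocks. Then the design has a nesting.
\end{proposition}

Asymptotic notation in this section refers to $v\to\infty$, with bounds depending only on $\lambda$ and $K$.

\subsection{Reformulation}

Adding empty classes if necessary, let $\CC$ be a family of exactly $v$ classes. For $c\in\CC$, let $V_c$ be the union of the blocks in $c$. For $y\in X$, let $I_y=\{c:y\in V_c\}$. Put $d=Kk$ and $\Lambda=2\lambda K^2$. Since $b\le Kv$, we have $r\le d$. With \eqref{par}, this gives
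\begin{equation}\label{d}
|V_c|\le d,\qquad |I_y|=r\le d,\qquad v\le d^2\le\Lambda v.
\end{equation}

We call $(c,y)\in\CC\times X$ a \emph{cell}, with row $c$ and column $y$. Define
\[
R(c,y)=I_y\times V_c=\{(c',y'):y\in V_{c'}\text{ and }y'\in V_c\}.
\]
Cells $z$ and $z'$ \emph{conflict} if $z'\in R(z)$. This relation is symmetric, and $(c,y)$ conflicts with itself exactly when $y\in V_c$.

It suffices to find $v$ cells, one in each row and column, with no conflicts among them, including self-conflicts. Indeed, for each such cell $(c,y)$, put $\phi(B)=y$ for all blocks $B$ in $c$. Then $\phi(B)\notin B$, and neither alternative in \eqref{conflict} occurs for two different blocks.

\subsection{A mixing lemma}

The next lemma is a form of the usual expander mixing argument for designs. Put $\gamma=v^{-1/8}$ and $\xi=4Kv^{-1/4}$.

\begin{lemma}\label{mix}
\begin{enumerate}
\item[(i)] For every $U\subseteq X$, all but at most $\xi v$ rows $c$ satisfy $|V_c\cap U|\le d(|U|/v+\gamma)$.
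\item[(ii)] For every $U\subseteq\CC$, all but at most $\xi v$ columns $y$ satisfy $|I_y\cap U|\le d(|U|/v+\gamma)$.
\item[(iii)] For every $U\subseteq\CC\times X$, all but at most $\xi v^2$ cells $z$ satisfy $|R(z)\cap U|\le d^2(|U|/v^2+\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the operator norm and $J$ for an all-ones matrix of the appropriate size. Let $G$ be the $b\times v$ block--point incidence matrix and let $G_0=G-(k/v)J$. From $G^{\mathsf T}G=(r-\lambda)I+\lambda J$ we get $G_0^{\mathsf T}G_0=(r-\lambda)(I-J/v)$. So $\|G_0\|^2\le d$.

Let $Z$ be the $v\times b$ class--block incidence matrix. Its rows have disjoint supports of size at most $K$, so $\|Z\|^2\le K$. The matrix $A=ZG$ has $A_{cy}=1$ if $y\in V_c$, and $A_{cy}=0$ otherwise. Write $A=P+E$, where $P=(k/v)ZJ$ and $E=ZG_0$. The entries of $P$ lie in $[0,d/v]$, and $\|E\|^2\le Kd$. Also $\|A\|,\|P\|\le d$, since both matrices are nonnegative with all row and column sums at most $d$.

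For (i), we have $|V_c\cap U|\le d|U|/v+(E\mathbf1_U)_c$. The vector $E\mathbf1_U$ has squared length at most $Kdv$. So at most $Kv/(\gamma^2d)\le\xi v$ of its coordinates exceed $\gamma d$. Part (ii) follows in the same way from the transposed matrices.

For (iii), let $Q$ be the $\CC\times X$ indicator matrix of $U$. Then $|R(c,y)\cap U|=(AQ^{\mathsf T}A)_{cy}$, and
\[
AQ^{\mathsf T}A=PQ^{\mathsf T}P+\bigl(EQ^{\mathsf T}A+PQ^{\mathsf T}E\bigr).
\]
Every entry of $PQ^{\mathsf T}P$ is at most $d^2|U|/v^2$. Since $Q$ has Frobenius norm at most $v$, the matrix in brackets has Frobenius norm at most $2dv\sqrt{Kd}$. So at most $4Kv^2/(\gamma^2d)\le\xi v^2$ of its entries exceed $\gamma d^2$.
\end{proof}

A row, column or cell that violates the relevant inequality is called \emph{exceptional for $U$}.

\subsection{The process}

Put
\[
\rho=\tfrac12e^{-4\Lambda},\qquad\kappa=\frac{\rho^3}8,\qquad\sigma=\frac{\rho\kappa}{54\Lambda},\qquad m=\lfloor\sigma v\rfloor.
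\]
We maintain a set $M$ of cells in distinct rows and columns, and a set $F$ of \emph{free} cells. Initially $M=\emptyset$ and $F=\{(c,y):y\notin V_c\}$. To \emph{play} a cell $z$ is to add it to $M$ and delete $R(z)$ from $F$. Deleted cells never become free again, even if $z$ later leaves $M$. A row or column is \emph{unmatched} if it contains no cell of $M$.

\medskip\noindent
\textbf{Greedy steps} (the first $v-m$ steps). A candidate is a free cell whose row and column are unmatched. If there are fewer than $\rho\sigma^2v^2/2$ candidates, abort. Otherwise play a uniformly random candidate. Cells played in greedy steps are called \emph{original}.

\medskip\noindent
\textbf{Switching steps} (the last $m$ steps). Let $c_0$ and $y_0$ be the first unmatched row and column in some fixed order. A candidate is an ordered pair of distinct original cells $(c_1,y_1),(c_2,y_2)$, both still in $M$, such that $y_1\notin V_{c_2}$ and the three cells
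\begin{equation}\label{three}
(c_0,y_1),\qquad(c_1,y_2),\qquad(c_2,y_0)
\end{equation}
are free. If there are fewer than $\kappa v^2$ candidates, abort. Otherwise choose a uniformly random candidate, remove its two cells from $M$, and play the three cells \eqref{three}.

\medskip
No two of the cells \eqref{three} conflict, because $y_1\notin V_{c_1}$, $y_2\notin V_{c_2}$ and $y_1\notin V_{c_2}$. A free cell conflicts neither with itself nor with a cell played in an earlier step. So $M$ never contains a conflict. Each step increases $|M|$ by one. It therefore suffices to show that, with positive probability, the process does not abort.

Cells played in switching steps are never removed from $M$. Hence
\begin{equation}\label{twice}
\text{at most two cells are ever played in any one row or column.}
\end{equation}
We shall also use the following elementary fact. If $f_i\ge a_if_{i-1}-g_i$ with $0\le a_i\le1$ and $g_i\ge0$ for all $i$, then
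\begin{equation}\label{rec}
f_j\ge f_0\prod_{i\le j}a_i-\sum_{i\le j}g_i.
\end{equation}
The next two lemmas concern all states that the process reaches, including a state in which it aborts.

\begin{lemma}\label{rect}
With probability $1-o(1)$, at all times up to the end of the greedy steps,
\[
|F\cap(S\times T)|\ge\rho|S||T|-o(v^2)\qquad\text{for all }S\subseteq\CC\text{ and }T\subseteq X.
\]
\end{lemma}

\begin{proof}
Fix $S$ and $T$, and write $U=F\cap(S\times T)$. Call a greedy step \emph{bad} if the cell played is exceptional for the value of $U$ at the start of the step. By Lemma~\ref{mix}(iii), each step is bad with conditional probability at most $2\xi/(\rho\sigma^2)$. Apply Lemma~\ref{tail} with $\mu=2\xi v/(\rho\sigma^2)=O(v^{3/4})$ and $t=v/\sqrt{\log v}$. The probability of at least $t$ bad steps is $\exp(-\Omega(v\sqrt{\log v}))$. There are only $4^v$ pairs $(S,T)$, so with probability $1-o(1)$ every pair has fewer than $t$ bad steps.

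Initially $|U|\ge|S||T|-dv$. A bad step deletes at most $d^2$ cells. Any other step leaves at least $(1-d^2/v^2)|U|-\gamma d^2$ cells of $U$. By \eqref{d} and \eqref{rec}, at all times under consideration,
\[
|U|\ge(1-\Lambda/v)^v|S||T|-dv-\gamma d^2v-td^2\ge\rho|S||T|-o(v^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{rows}
With probability $1-o(1)$, throughout the whole process every row and every column contains at least $\rho v$ free cells.
\end{lemma}

\begin{proof}
Fix a row $c$ and write $U=\{y:(c,y)\in F\}$. Call a played cell $(c',y')$ a \emph{hit} if $y'\in V_c$. A hit deletes $V_{c'}\cap U$ from $U$, and other played cells do not change $U$. By \eqref{twice}, there are at most $2d$ hits in total. Call a step \emph{bad} if it plays a hit whose row is exceptional for the value of $U$ at the start of the step. We bound the sum of the conditional probabilities that the steps are bad.

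By Lemma~\ref{mix}(i), at most $\xi vd$ candidates make a given greedy step bad. So the greedy steps contribute at most $2\xi d/(\rho\sigma^2)=o(d)$ to the sum.

In a switching step, at most $v$ candidates have a prescribed value of any one of $c_1,y_1,c_2,y_2$. So each of these takes a prescribed value with conditional probability at most $1/(\kappa v)$. The step can be bad only in the following two ways.
\begin{itemize}
\item One of $y_1,y_2$ lies in $V_c$. This has conditional probability at most $2d/(\kappa v)$, and contributes at most $2\sigma d/\kappa$ over the $m$ steps.
\item The point $y_0$ lies in $V_c$, and $c_2$ is exceptional for $U$. The point $y_0$ is determined before the step and is different in different steps, so $y_0\in V_c$ in at most $d$ steps. In each of these, $c_2$ is exceptional with conditional probability at most $\xi/\kappa$. The total contribution is $o(d)$.
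\end{itemize}
The sum is therefore always at most $\mu:=3\sigma d/\kappa$. By Lemma~\ref{tail}, there are fewer than $3\mu$ bad steps, except with probability at most $(e/3)^{3\mu}=\exp(-\Omega(\sqrt v))$.

Suppose there are fewer than $3\mu$ bad steps. Initially $|U|\ge v-d$. A bad step deletes at most $3d$ elements of $U$. Any other step, with $j\le3$ hits, leaves at least
\[
(1-jd/v)|U|-j\gamma d\ge e^{-2jd/v}|U|-j\gamma d
\]
elements. By \eqref{d} and \eqref{rec}, at all times
\[
|U|\ge e^{-4d^2/v}(v-d)-2\gamma d^2-9\mu d
\ge\Bigl(2\rho-\frac{27\sigma\Lambda}{\kappa}-o(1)\Bigr)v
=\Bigl(\frac{3\rho}2-o(1)\Bigr)v\ge\rho v.
\]

The argument for a column $y$ is the same, using Lemma~\ref{mix}(ii). A hit is now a played cell whose row lies in $I_y$. A switching step can be bad only if one of $c_1,c_2$ lies in $I_y$, or if $c_0\in I_y$ and $y_1$ is exceptional. A union bound over the $2v$ rows and columns completes the proof.
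\end{proof}

\begin{proof}[Proof of Proposition~\ref{propdense}]
Consider a run in which the conclusions of Lemmas~\ref{rect} and~\ref{rows} hold. We show that it does not abort.

Before a greedy step, at least $\sigma v$ rows and at least $\sigma v$ columns are unmatched. By Lemma~\ref{rect} there are at least $\rho\sigma^2v^2-o(v^2)$ candidates, which is enough.

Before a switching step, $M$ contains at least $v-3m$ original cells. Define
\begin{align*}
S&=\{c_1:(c_1,y_1)\in M\text{ is original and }(c_0,y_1)\in F\},\\
T&=\{y_2:(c_2,y_2)\in M\text{ is original and }(c_2,y_0)\in F\}.
\end{align*}
Lemma~\ref{rows} gives $|S|,|T|\ge\rho v-3m\ge\rho v/2$. By Lemma~\ref{rect}, at the end of the greedy steps $S\times T$ contained at least $(\rho^3/4-o(1))v^2=(2\kappa-o(1))v^2$ free cells. Since then at most $3md^2\le3\sigma\Lambda v^2\le\kappa v^2/2$ cells have been deleted.

Each free cell $(c_1,y_2)\in S\times T$ determines a different ordered pair of original cells of $M$ for which the three cells \eqref{three} are free. At most $v$ of these pairs have equal members, and at most $dv$ have $y_1\in V_{c_2}$. So there are at least $(3\kappa/2-o(1))v^2$ candidates, which is again enough.
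\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}

\begin{proof}[Proof of Theorem~\ref{general}]
For (a), take $k_1$ and $C_1$ from Proposition~\ref{propsparse}. Choose $C\ge C_1$ larger than the finitely many numbers $v_0(k,\lambda)$ of Theorem~\ref{MFZ} with $2\lambda+2\le k<k_1$. Then one of these two results applies.

For (b), we may assume $v<Ck^2$ by (a). By \eqref{par}, $b=v\cdot rk/k^2\le2\lambda Cv$. Put $K=\lceil2\lambda C/\varepsilon\rceil$. Take a partition of $\B$ into at most $(1-\varepsilon)v$ classes of pairwise disjoint blocks. Split each class into pieces of size $K$ and at most one smaller piece. There are at most $b/K+(1-\varepsilon)v\le v$ pieces, so Proposition~\ref{propdense} applies.

Part (c) is Proposition~\ref{propdense} with $K=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{general}(a) we may assume $v<C(1)k^2$. Taking $v_0$ large, we may therefore assume that $k$ is large. If $r=k$, the design is symmetric and Theorem~\ref{general}(c) applies. For $r>k$ we show that $\chi'\le(1-\varepsilon)v$ with $\varepsilon=\min\{1/6,\zeta/2\}$, where $\zeta$ comes from Theorem~\ref{MR}. Theorem~\ref{general}(b) then finishes the proof.

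The number $\chi'$ is the chromatic number of the block intersection graph. As $\lambda=1$, this graph is regular of degree $\Delta=k(r-1)$.

\emph{Case 1: $k<r\le5k/4$.} Here $b\le5v/4$. Using $v-k=(r-1)(k-1)$, we find that the complement of the block intersection graph is regular of degree
\[
g=b-1-\Delta=\frac{(r-k)(r-1)(k-1)}k\ge k-1\ge2.
\]
By Vizing's theorem, its $bg/2$ edges split into $g+1$ matchings. One of these has at least $bg/(2g+2)\ge b/3$ edges. Take its edges as classes of size two, and the remaining blocks as classes of size one. This gives $\chi'\le2b/3\le5v/6$.

\emph{Case 2: $r>5k/4$.} Two intersecting blocks have exactly $r-2+(k-1)^2$ common neighbours. For large $k$,
\[
r-2+(k-1)^2\le\Bigl(\frac1k+\frac{k-1}{r-1}\Bigr)\Delta\le\Bigl(\frac1k+\frac45\Bigr)\Delta\le\frac9{10}(\Delta-1).
\]
So each neighbourhood spans at most $\frac9{10}\binom\Delta2$ edges. Since $\Delta\le kv/(k-1)$ and $k$ is large, Theorem~\ref{MR} gives $\chi'\le(1-\zeta)\Delta\le(1-\zeta/2)v$.
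\end{proof}

\section{The boundary case $k=2\lambda+1$}

\begin{lemma}\label{obstruction}
Let $k=2\lambda+1$. Suppose that a $(v,k,\lambda)$-BIBD has a set $W$ of points that meets every block in $0$ or $k-1$ points. If the design has a nesting, then $k-1$ divides $\binom{|W|}2$.
\end{lemma}

\begin{proof}
The stars of a nesting are edge-disjoint and have $bk=\lambda v(v-1)/(k-1)=\binom v2$ edges in total. So they partition the edges of the complete graph on $X$. A star with centre outside $W$ has no edge inside $W$. A star with centre in $W$ has $0$ or $k-1$ edges inside $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
We use two classical existence results. For fixed $j$ and all large $w\equiv j\pmod{j(j-1)}$, there is a resolvable $(w,j,1)$-BIBD, that is, one whose blocks split into $(w-1)/(j-1)$ partitions of the point set \cite{RW}. For fixed $k$ and all large $h\equiv k\pmod{k(k-1)}$, there is an $(h,k,1)$-BIBD \cite{W}.

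Let $t$ be a large odd integer, and put
\[
h=k+tk(k-1),\qquad u=k-1+tk(k-2),\qquad w=(k-1)u=(k-2)h+1.
\]
Then $w\equiv k-1\pmod{(k-1)(k-2)}$. Take a resolvable $(w,k-1,1)$-BIBD on a set $W$. It has $h$ parallel classes. For each class, add one new point to all its blocks. Place an $(h,k,1)$-BIBD on the set $Y$ of new points. The result is a $(v,k,1)$-BIBD $\mathcal D$ with
\[
v=w+h=(k-1)h+1\equiv1\pmod{2k},
\]
since $k-1$ is even and $k$ divides $h$. Every block meets $W$ in $0$ or $k-1$ points.

Take the union of $\lambda$ images of $\mathcal D$ under independent, uniformly random permutations preserving $W$ and $Y$. This is a $(v,k,\lambda)$-BIBD, and every block still meets $W$ in $0$ or $k-1$ points. If $\lambda=1$, it has no repeated blocks. If $\lambda\ge2$, then $k\ge5$. The design $\mathcal D$ has $O_k(v^2)$ blocks, and the image of each is uniform among $\Omega_k(v^k)$ sets. So the expected number of pairs of equal blocks is $O_k(v^{4-k})=o(1)$, and we can choose the permutations so that there are none.

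Both $u$ and $w-1$ are odd, so $\binom w2/(k-1)=u(w-1)/2$ is not an integer. By Lemma~\ref{obstruction}, the design has no nesting.

For $k=3$, the ingredients are a one-factorization of $K_{6t+4}$ and a Steiner triple system of order $6t+3$. These exist for every $t\ge1$. As $t$ runs over the odd positive integers, $v=12t+7$ runs over all positive integers congruent to $19$ modulo $24$.
\end{proof}

In particular, no Steiner triple system of order $19$ with a subsystem of order $9$ can be nested. We do not know whether Lemma~\ref{obstruction} is the only obstruction for large Steiner triple systems of order $1$ modulo $6$, or whether Theorem~\ref{main} holds without any lower bound on $v$.

\end{document}
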